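\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\h}{_{\mathrm{hom}}}
\newcommand{\inv}{_{\mathrm{inv}}}
\newcommand{\pot}{_{\mathrm{pot}}}
\newcommand{\unf}{\mathcal{T}_{\varepsilon}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\expect}[1]{\left\langle #1\right\rangle}

\title{Stochastic homogenization of $\Lambda$-convex gradient flows\\ by asymptotic monotonicity}
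\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization theorem of Heida, Neukamm and Varga for $\Lambda$-convex gradient flows with random coefficients, under its original assumptions. We compare the unfolded solution directly with the effective solution, as one does in a uniqueness proof. At a fixed time the two subgradients satisfy the monotonicity inequality up to a vanishing error, and the bounded convergence theorem integrates this in time. The argument uses no convex conjugates, measurable selections, time-dependent recovery sequences, resolvents or time discretization. The two-scale analysis it needs follows from one formula for the stochastic derivative of a convolution.

\noindent
{\bf Keywords:} Stochastic homogenization, stochastic unfolding, gradient system, monotonicity.
\end{abstract}

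\section{Introduction}

In stochastic homogenization one replaces a medium that fluctuates randomly on a small scale $\eps$ by an effective medium, and shows that the two behave alike as $\eps\to0$. Heida, Neukamm and Varga \cite{HNV} did this for the gradient flow on $Y=L^2(\Omega\times Q)$ with dissipation and energy
\begin{equation}\label{eq:functionals}
\begin{aligned}
\rcal\e(u)&=\frac12\expect{\int_Q r(\tau_{\frac x\eps}\omega,x)\,|u|^2\,dx},\\
\E\e(u)&=\expect{\int_Q V(\tau_{\frac x\eps}\omega,x,\nabla u)+f(\tau_{\frac x\eps}\omega,x,u)\,dx}.
\end{aligned}
\end{equation}
Here $\tau$ is a measure preserving action on a probability space $\Omega$ with expectation $\expect{\cdot}$, the integrand $V$ is convex with $p$-growth, and $f$ is $\lambda$-convex with $\theta$-growth. Examples are the Allen--Cahn equation and parabolic $p$-Laplace equations. Their theorem states that the solutions converge strongly in $Y$ to the solution of an effective gradient flow, and that velocities and energies converge as well if the initial energies do.

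This paper gives a simpler proof of that theorem (Theorem~\ref{thm:main} below) in the same generality. We assume no ergodicity, no regularity of $\partial Q$, no differentiability of $V$ or $f$, and no relation between $p$, $\theta$ and the dimension.

\medskip\noindent
\textbf{General approach.} The obstacle is that a bound on the energy gives no strong compactness in $Y$. The proof in \cite{HNV} extracts a weak limit of the trajectories, introduces a time-dependent convex energy, and passes to the limit in an integrated Fenchel identity. The conjugate term in this identity requires duality for integral functionals, measurable selections and time-dependent recovery sequences. Strong convergence is recovered afterwards.

We estimate the error itself, and no limit trajectory has to be identified. After a change of variables, the heterogeneous and the effective flow read
\[
\xi\e:=-\dot v\e-\Lambda v\e\in\partial\Phi\e(v\e),\qquad \xi:=-\dot y-\Lambda y\in\partial\Phi_0(y),
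\]
with convex functionals $\Phi\e,\Phi_0$ on one Hilbert space. Hence
\begin{equation}\label{eq:error}
\frac{d}{dt}\Big(e^{2\Lambda t}\|v\e-y\|^2\Big)=-2e^{2\Lambda t}\,(\xi\e-\xi,\,v\e-y).
\end{equation}
If $\Phi\e$ were equal to $\Phi_0$, the right-hand side would be nonpositive by monotonicity. At a fixed time this remains true in the limit $\eps\to0$, as long as $\xi\e$ stays bounded (Lemma~\ref{lem:mono}). The times at which $\xi\e$ is large contribute little, because the dissipation is bounded. Integrating \eqref{eq:error} then gives strong convergence, uniformly in time. The only result on evolution equations that we quote is the classical existence theorem for a single energy, with its energy identity.

\medskip\noindent
\textbf{Stochastic unfolding.} The change of variables is the unfolding operator $\unf$ of \cite{NV,HNV18,HNV}. For the unfolded energies we need a lower and an upper bound at fixed time (Proposition~\ref{prop:bounds}). These bounds express Mosco convergence and are known in substance \cite{BMW,HNV18,HNV,HNV22}; we prove them in full. The two-scale limit of gradients is usually identified by duality, which needs the density of smooth solenoidal fields. We read it off from a single identity (Lemma~\ref{lem:identity}) and the closedness of the stochastic gradient. The treatment of boundary values by the invariant projection and the mollified correctors follow \cite{BMW,HNV}.

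\medskip\noindent
\textbf{Related results.} That Mosco convergence of convex functionals implies convergence of their gradient flows is a theorem of Attouch \cite[Theorems 3.66 and 3.74]{Attouch}. It is applied to stochastic homogenization of reaction-diffusion equations in \cite{AMM}. After unfolding, a version of it for $\Lambda$-convex functionals could be quoted in place of our Section~\ref{sec:proof}, but this would only move the work into the reference. Among recent treatments, Giga, {\L}asica and Rybka \cite{GLR} prove convergence of resolvents and combine it with an error estimate for minimizing movements. T\"olle \cite{Tolle} argues from a time-integrated variational inequality, for which he approximates time-dependent comparison maps. Muratori and Savar\'e \cite{MS} develop a metric theory based on slopes and Moreau--Yosida regularizations. None of these tools is needed here.

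The ingredients of Section~\ref{sec:proof} have precedents. Lemma~\ref{lem:mono} is a weak form of the graph convergence of subdifferentials in \cite{Attouch}, and is all that we need of it. The device of proving an asymptotic inequality at each time and then integrating it is used for pseudomonotone operators by Hirano \cite{Hirano} and Shioji \cite{Shioji}; see also \cite[Lemma 2.5]{Liu}. The convergence of velocities and energies is deduced from the energy identity as in \cite{HNV}. Our contribution is the direct error estimate assembled from these ideas, together with the shorter two-scale argument.

\medskip\noindent
\textbf{Structure of the paper.} Section~\ref{sec:setting} contains the setting and the theorem. The unfolded energies are studied in Section~\ref{sec:unfolding}, and the theorem is proved in Section~\ref{sec:proof}.

\begin{notation}
We fix an open bounded set $Q\subset\R^d$, exponents $p\in(1,\infty)$ and $\theta\in[2,\infty)$, and a time $T>0$. The letter $s$ denotes any exponent in $(1,\infty)$, and $\mathcal L$ the Lebesgue $\sigma$-algebra. If $X\subset L^s(\Omega)^m$ is a closed subspace and $B$ is $L^s(Q)$ or $W^{1,s}_0(Q)$, then $X\otimes B$ is the closed span in $L^s(\Omega;B)^m$ of the products $\varphi\eta$ with $\varphi\in X$, $\eta\in B$. Simple functions are dense in Bochner spaces, so $X\otimes L^s(Q)=L^s(Q;X)$ and $L^s(\Omega)\otimes B=L^s(\Omega;B)$. Limits $\eps\to0$ are taken along an arbitrary sequence, and subsequences are not relabeled.
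\end{notation}

\section{Setting and homogenization theorem}\label{sec:setting}

We work in the framework of Papanicolaou and Varadhan \cite{PV}.

\begin{assumption}\label{ass:medium}
The probability space $(\Omega,\mathcal F,P)$ is complete and separable, and the measurable bijections $\tau_x:\Omega\to\Omega$, $x\in\R^d$, have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\tau_0$ is the identity and $\tau_{x+x'}=\tau_x\circ\tau_{x'}$;
\item every $\tau_x$ preserves $P$;
\item $(\omega,x)\mapsto\tau_x\omega$ is measurable from $\mathcal F\otimes\mathcal L(\R^d)$ to $\mathcal F$.
\end{enumerate}
\end{assumption}

The isometries $U_x\varphi=\varphi\circ\tau_x$ form a strongly continuous group on $L^s(\Omega)$, see \cite[Section 7.1]{JKO}. Let $D_i$ be the generator of $(U_{he_i})_{h\in\R}$ on $L^p(\Omega)$. The stochastic gradient $D=(D_1,\dots,D_d)$ is a closed operator, and we write $W^{1,p}(\Omega)$ for its domain. We set
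\[
L^p\pot(\Omega)=\overline{\operatorname{ran}D}\subset L^p(\Omega)^d,\qquad
L^s\inv(\Omega)=\{\varphi\in L^s(\Omega):U_x\varphi=\varphi\text{ for all }x\},
\]
and
\[
W=L^p(\Omega)\otimes W^{1,p}_0(Q),\qquad W\inv=L^p\inv(\Omega)\otimes W^{1,p}_0(Q).
\]
Since $U_{he_i}\varphi-\varphi=\int_0^hU_{te_i}D_i\varphi\,dt$, the equation $D\varphi=0$ implies that $\varphi$ is invariant. Let $P\inv$ be the conditional expectation given the events that are invariant up to null sets. It projects $L^s(\Omega)$ onto $L^s\inv(\Omega)$ and satisfies $P\inv U_x=P\inv$. Acting in the variable $\omega$, it is a contraction of $L^s(\Omega\times Q)$ and a contraction from $W$ to $W\inv$.

\medskip\noindent
\textbf{Heterogeneous system.} Let $r$, $V(\cdot,\cdot,F)$ and $f(\cdot,\cdot,\alpha)$ be real-valued and $\mathcal F\otimes\mathcal L(Q)$-measurable for all $F\in\R^d$ and $\alpha\in\R$. We assume that there are $c>0$ and $\lambda\in\R$ such that, for a.e.\ $(\omega,x)$:
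\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\frac1c\le r(\omega,x)\le c$;
\item\label{A2} $V(\omega,x,\cdot)$ is convex, and $\frac1c|F|^p-c\le V(\omega,x,F)\le c(|F|^p+1)$ for all $F$;
\item\label{A3} $f(\omega,x,\cdot)-\frac\lambda2|\cdot|^2$ is convex, and $\frac1c|\alpha|^\theta-c\le f(\omega,x,\alpha)\le c(|\alpha|^\theta+1)$ for all $\alpha$.
\end{enumerate}
Put $\Lambda=\min\{\lambda c,\lambda/c\}$, so that $\Lambda r\le\lambda$ a.e. On $Y=L^2(\Omega\times Q)$ we define $\rcal\e$ and $\E\e$ by \eqref{eq:functionals}, with $\E\e=\infty$ outside $\dom\E\e=W\cap L^\theta(\Omega\times Q)$. A \emph{solution} of the gradient system $(Y,\E\e,\rcal\e)$ is a curve $y\in H^1(0,T;Y)$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:EVI}
\E\e(y(t))+\rcal\e'(\dot y(t))[y(t)-\widetilde y]+\Lambda\rcal\e(y(t)-\widetilde y)\le\E\e(\widetilde y)\quad\text{for all }\widetilde y\in Y.\tag{EVI}
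\end{equation}

\noindent
\textbf{Effective system.} On $Y_0=L^2\inv(\Omega)\otimes L^2(Q)$ we define\footnote{The factor $\frac12$ is missing from the displayed definition of $\rcal\h$ in the arXiv version of \cite{HNV}. This is a misprint; the proof given there uses the factor.}
\begin{align*}
\rcal\h(u)&=\frac12\expect{\int_Qr(\omega,x)|u|^2\,dx},\\
\E\h(u)&=\inf_{\chi\in L^p\pot(\Omega)\otimes L^p(Q)}\expect{\int_QV(\omega,x,\nabla u+\chi)+f(\omega,x,u)\,dx},
\end{align*}
with $\E\h=\infty$ outside $\dom\E\h=W\inv\cap\big(L^\theta\inv(\Omega)\otimes L^\theta(Q)\big)$. Solutions of $(Y_0,\E\h,\rcal\h)$ are defined by \eqref{eq:EVI} with this triple in place of $(Y,\E\e,\rcal\e)$.

\begin{remark}[Well-posedness]\label{rem:brezis}
We use the following classical result \cite[Lemma 3.3, Theorem 3.6, Proposition 3.12]{Brezis}. Let $\Phi$ be a proper, convex, lower semicontinuous functional on a Hilbert space $H$, let $\Lambda\in\R$, and let $v^0\in\dom\Phi$. Then there is exactly one $v\in H^1(0,T;H)$ with $v(0)=v^0$ and $-\dot v-\Lambda v\in\partial\Phi(v)$ a.e. With $E=\Phi+\frac\Lambda2\|\cdot\|^2$, it satisfies
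\[
E(v(t))+\int_0^t\|\dot v\|^2=E(v^0)\quad\text{for all }t\in[0,T].
\]
We check in Section~\ref{sec:proof} that this applies to both systems above.
\end{remark}

\begin{theorem}[Homogenization; {\cite[Theorem 2.3]{HNV}}]\label{thm:main}
Let Assumption~\ref{ass:medium} and \ref{A1}--\ref{A3} hold. Let $y^0\e\in\dom\E\e$ and $y^0\in\dom\E\h$ satisfy
\[
y^0\e\to y^0\quad\text{strongly in }Y,\qquad\limsup_{\eps\to0}\E\e(y\e^0)<\infty.
\]
Let $y\e$ and $y$ be the unique solutions of $(Y,\E\e,\rcal\e)$ and $(Y_0,\E\h,\rcal\h)$ with initial values $y^0\e$ and $y^0$. Then
\[
y\e(t)\to y(t)\quad\text{strongly in $Y$, uniformly for }t\in[0,T].
\]
If in addition $\E\e(y^0\e)\to\E\h(y^0)$, then $\dot y\e\to\dot y$ strongly in $L^2(0,T;Y)$, and $\E\e(y\e(t))\to\E\h(y(t))$ for every $t\in[0,T]$.

\noindent(Proved in Section~\ref{sec:proof}.)
\end{theorem}

\section{Stochastic unfolding of the energies}\label{sec:unfolding}

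Time plays no role in this section. We introduce the unfolded functionals in Section~\ref{sec:change}, state their limit behavior in Section~\ref{sec:limits}, and collect the proofs in Section~\ref{sec:proofs}.

\subsection{Unfolding as a change of variables}\label{sec:change}

By Assumption~\ref{ass:medium} and Fubini's theorem, the mutually inverse maps $(\omega,x)\mapsto(\tau_{\mp x/\eps}\omega,x)$ of $\Omega\times Q$ are measurable and preserve the product measure. Thus
\[
(\unf u)(\omega,x)=u(\tau_{-\frac x\eps}\omega,x)
\]
defines an isometric isomorphism of every $L^s(\Omega\times Q)$. Since $(\unf u)(\cdot,x)=U_{-x/\eps}u(\cdot,x)$,
\begin{equation}\label{eq:inv}
P\inv\unf=P\inv,\qquad \unf u=u\quad\text{for }u\in L^s\inv(\Omega)\otimes L^s(Q).
\end{equation}

From now on $Y$ carries the scalar product $(v,w)=\expect{\int_Qr\,vw\,dx}$. Its norm $\|\cdot\|$ is equivalent to the usual one by \ref{A1}, and subdifferentials refer to this scalar product. The change of variables gives $\rcal\e(u)=\frac12\|\unf u\|^2$, while $\rcal\h=\frac12\|\cdot\|^2$ on $Y_0$. We define functionals on $Y$ by
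\[
\Phi\e(v)=\E\e(\unf^{-1}v)-\tfrac\Lambda2\|v\|^2,\qquad\Phi_0(v)=\E\h(v)-\tfrac\Lambda2\|v\|^2,
\]
where $\E\h=\infty$ on $Y\setminus Y_0$. Both are expressed through the $\eps$-independent functional
\[
I(G,v)=\expect{\int_QV(\omega,x,G)+f(\omega,x,v)-\tfrac\Lambda2r(\omega,x)|v|^2\,dx}
\]
on $L^p(\Omega\times Q)^d\times L^\theta(\Omega\times Q)$. Indeed, on their domains,
\begin{equation}\label{eq:PhiI}
\Phi\e(v)=I(\unf\nabla\unf^{-1}v,\,v),\qquad
\Phi_0(v)=\inf_{\chi\in L^p\pot(\Omega)\otimes L^p(Q)}I(\nabla v+\chi,\,v).
\end{equation}
The functional $I$ is convex because $\Lambda r\le\lambda$, and it is bounded on bounded sets because $\theta\ge2$. So it is continuous and weakly lower semicontinuous, and $\Phi\e$, $\Phi_0$ are proper and convex. Finally, the growth conditions and Poincar\'e's inequality give a constant $C$, independent of $\eps$, with
\begin{equation}\label{eq:coercive}
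\|u\|_W^p+\|u\|_{L^\theta(\Omega\times Q)}^\theta\le C\big(\E\e(u)+2c|Q|\big)\quad\text{for }u\in\dom\E\e.
\end{equation}

\subsection{Limits of the unfolded energies}\label{sec:limits}

Averaging an unfolded function over $x$ makes it differentiable in $\omega$, with a derivative of order $\eps$.

\begin{lemma}[Averages]\label{lem:identity}
For $u\in W$ and $\eta\in C_c^\infty(Q)$ we have $\int_Q\eta\,\unf u\,dx\in W^{1,p}(\Omega)$ and
\begin{equation}\label{eq:identity}
D\int_Q\eta\,\unf u\,dx=\eps\int_Q\big(\eta\,\unf\nabla u+\nabla\eta\,\unf u\big)\,dx.
\end{equation}
\end{lemma}

\begin{proposition}[Lower and upper bound]\label{prop:bounds}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $v\e\wto v$ weakly in $Y$, then $\liminf_{\eps\to0}\Phi\e(v\e)\ge\Phi_0(v)$.
\item For $z\in\dom\Phi_0$ and $\delta>0$ there are $z\e\to z$ strongly in $Y$ with $\lim_{\eps\to0}\Phi\e(z\e)\le\Phi_0(z)+\delta$.
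\end{enumerate}
\end{proposition}

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
For $k\in C_c^\infty(\R^d)$ and $\varphi\in L^p(\Omega)$ put $k*\e\varphi=\int_{\R^d}k(x)\,U_{-x/\eps}\varphi\,dx$. The group property gives $U_h(k*\e\varphi)=k(\cdot+\eps h)*\e\varphi$. Differentiating at $h=0$, we find
\begin{equation}\label{eq:conv}
k*\e\varphi\in W^{1,p}(\Omega),\qquad D(k*\e\varphi)=\eps\,\nabla k*\e\varphi.
\end{equation}
For $u=\varphi\zeta$ with $\zeta\in C_c^\infty(Q)$, the identity \eqref{eq:identity} is \eqref{eq:conv} with $k=\eta\zeta$. Such products span a dense subspace of $W$, both integrals in \eqref{eq:identity} depend continuously on $u\in W$, and $D$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds} (i)]
We use twice the following fact about a closed subspace $X\subset L^s(\Omega)^m$ and a function $w\in L^s(\Omega\times Q)^m$:
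\begin{equation}\label{eq:slice}
\int_Q\eta w\,dx\in X\ \text{ for all }\eta\in C_c^\infty(Q)\quad\Longrightarrow\quad w\in X\otimes L^s(Q).
\end{equation}
To see it, take for $\eta$ mollifiers centered at a Lebesgue point $x$ of $w:Q\to L^s(\Omega)^m$. This shows that $w(\cdot,x)\in X$ for a.e.\ $x$.

We may assume that $\Phi\e(v\e)$ is bounded from above and tends to the lower limit in question. By \eqref{eq:coercive}, $u\e=\unf^{-1}v\e$ is bounded in $W$ and in $L^\theta(\Omega\times Q)$. Hence $v\e\wto v$ also in $L^p(\Omega\times Q)$ and $L^\theta(\Omega\times Q)$, and along a subsequence $G\e:=\unf\nabla u\e\wto G$ in $L^p(\Omega\times Q)^d$. For $\eta\in C_c^\infty(Q)$, Lemma~\ref{lem:identity} reads
\begin{equation}\label{eq:key}
D\int_Q\eta v\e\,dx=\eps\int_Q(\eta G\e+\nabla\eta\,v\e)\,dx.
\end{equation}

\textit{Step 1. The limit $v$ lies in $\dom\E\h$.} The right-hand side of \eqref{eq:key} tends to $0$ in $L^p(\Omega)^d$, and the graph of $D$ is weakly closed. So $D\int_Q\eta v\,dx=0$, and $\int_Q\eta v\,dx$ is invariant. By \eqref{eq:slice}, $v\in L^\theta\inv(\Omega)\otimes L^\theta(Q)$. Now \eqref{eq:inv} gives $P\inv u\e=P\inv v\e\wto P\inv v=v$. As $P\inv u\e$ is bounded in the reflexive space $W\inv$, we get $v\in W\inv$.

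\textit{Step 2. The limit of the gradients.} By \eqref{eq:key}, the integral $\int_Q(\eta G\e+\nabla\eta\,v\e)\,dx$ lies in the range of $D$. Its weak limit
\[
\int_Q(\eta G+\nabla\eta\,v)\,dx=\int_Q\eta\,(G-\nabla v)\,dx
\]
therefore lies in $L^p\pot(\Omega)$. By \eqref{eq:slice}, $G-\nabla v\in L^p\pot(\Omega)\otimes L^p(Q)$. Using \eqref{eq:PhiI} and the weak lower semicontinuity of $I$, we conclude that
\[
\lim_{\eps\to0}\Phi\e(v\e)=\lim_{\eps\to0}I(G\e,v\e)\ge I(G,v)\ge\Phi_0(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds} (ii)]
Write $*$ for $*_1$, and let $\mathcal S$ be the set of all $k*\psi$ with $k\in C_c^\infty(\R^d)$ and $\psi:\Omega\to\R$ bounded and measurable.

\textit{Step 1. $D\mathcal S$ is dense in $L^p\pot(\Omega)$.} Let $\varphi\in W^{1,p}(\Omega)$. Convolution commutes with every $U_h$, so \eqref{eq:conv} gives $\nabla k*\varphi=D(k*\varphi)=k*D\varphi$. For a narrow mollifier $k$ this is close to $D\varphi$ in $L^p(\Omega)^d$. With $k$ fixed, $\nabla k*\varphi$ is in turn close to $\nabla k*\psi=D(k*\psi)$ if $\psi$ is bounded and close to $\varphi$ in $L^p(\Omega)$.

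\textit{Step 2. The sequence.} By Step 1, \eqref{eq:PhiI} and the continuity of $I$, there is a finite sum $g=\sum_j\varphi_j\eta_j$ with $\varphi_j\in\mathcal S$ and $\eta_j\in C_c^\infty(Q)$ such that $I(\nabla z+Dg,z)\le\Phi_0(z)+\delta$. Put $z\e=z+\eps g$.

For $\varphi=k*\psi\in\mathcal S$ we have $\varphi(\tau_x\omega)=\int_{\R^d}k(x+x')\psi(\tau_{-x'}\omega)\,dx'$. This function is bounded and smooth in $x$, with bounded gradient $(D\varphi)(\tau_x\omega)$. Hence $\unf^{-1}g\in W\cap L^\infty(\Omega\times Q)$ and $\unf\nabla\unf^{-1}g=\eps^{-1}Dg+\nabla g$. Since $\unf$ fixes $z$ and $\nabla z$,
\[
\Phi\e(z\e)=I(\nabla z+Dg+\eps\nabla g,\ z+\eps g)\to I(\nabla z+Dg,z).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The two bounds of Proposition~\ref{prop:bounds} take the place of monotonicity in the following way.

\begin{lemma}[Asymptotic monotonicity]\label{lem:mono}
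Let $\xi\in\partial\Phi_0(z)$ and $\xi\e\in\partial\Phi\e(v\e)$, where $(v\e)$ and $(\xi\e)$ are bounded in $Y$. Then
\[
\liminf_{\eps\to0}\,(\xi\e-\xi,\,v\e-z)\ge0.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $v\e\wto v$ in $Y$. Given $\delta>0$, take $z\e$ from Proposition~\ref{prop:bounds} (ii). As $\xi\e$ is a subgradient,
\[
(\xi\e,v\e-z)\ge\Phi\e(v\e)-\Phi\e(z\e)+(\xi\e,z\e-z).
\]
The last term tends to $0$. By Proposition~\ref{prop:bounds} (i), and because $\xi$ is a subgradient,
\[
\liminf_{\eps\to0}\,(\xi\e,v\e-z)\ge\Phi_0(v)-\Phi_0(z)-\delta\ge(\xi,v-z)-\delta=\lim_{\eps\to0}\,(\xi,v\e-z)-\delta.
\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1. The unfolded equations.} Put $v\e=\unf y\e$. Since $\|v\|^2+\|v-z\|^2-\|z\|^2=2(v,v-z)$, the inequalities \eqref{eq:EVI} for $y\e$ and $y$ are equivalent to
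\begin{equation}\label{eq:inclusions}
\xi\e:=-\dot v\e-\Lambda v\e\in\partial\Phi\e(v\e),\qquad\xi:=-\dot y-\Lambda y\in\partial\Phi_0(y)\qquad\text{a.e.\ in }(0,T).
\end{equation}
For the second inclusion, note that $\Phi_0=\infty$ outside the closed subspace $Y_0$, so it makes no difference whether it is posed in $Y_0$ or in $Y$.

The functional $\Phi\e$ is lower semicontinuous by \eqref{eq:coercive}, reflexivity and the weak lower semicontinuity of $I$. So is $\Phi_0$. Indeed, if $z_n\in\dom\Phi_0$ and $z_n\to z$, Proposition~\ref{prop:bounds} (ii) provides $\eps_n\to0$ and $\widetilde z_n\to z$ with $\Phi_{\eps_n}(\widetilde z_n)\le\Phi_0(z_n)+\frac1n$, and then part (i) gives $\Phi_0(z)\le\liminf_n\Phi_0(z_n)$. By Remark~\ref{rem:brezis}, both solutions exist, are unique, and satisfy for all $t\in[0,T]$
\begin{equation}\label{eq:energy}
\E\e(y\e(t))+\int_0^t\|\dot v\e\|^2=\E\e(y^0\e),\qquad\E\h(y(t))+\int_0^t\|\dot y\|^2=\E\h(y^0).
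\end{equation}

Let $w\e=v\e-y$. By \eqref{eq:inv} we have $w\e=\unf(y\e-y)$, so $w\e(0)\to0$, and it suffices to prove the asserted convergences for $w\e$ and $\dot w\e$. As $\E\e\ge-2c|Q|$, the identities \eqref{eq:energy} show that $w\e$ is bounded in $H^1(0,T;Y)$. Since $\xi\e-\xi=-\dot w\e-\Lambda w\e$, there is a constant $K$ with
\[
\max_{t\in[0,T]}\|w\e(t)\|\le K,\qquad\int_0^T\|\xi\e-\xi\|^2\le K\qquad\text{for all $\eps$ in the sequence}.
\]

\textit{Step 2. Convergence of the solutions.} Let $\rho\e$ be the positive part of $-(\xi\e-\xi,w\e)=(\dot w\e+\Lambda w\e,w\e)$. Integrating \eqref{eq:error} gives
\begin{equation}\label{eq:gronwall}
e^{2\Lambda t}\|w\e(t)\|^2\le\|w\e(0)\|^2+2e^{2|\Lambda|T}\int_0^T\rho\e\qquad\text{for all }t\in[0,T].
\end{equation}
Fix $R>0$. Since $\rho\e\le K\|\xi\e-\xi\|$, we have
\[
\rho\e\le\rho\e\mathbf 1_{\{\|\xi\e-\xi\|\le R\}}+\frac KR\,\|\xi\e-\xi\|^2.
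\]
The first term on the right is at most $KR$. It also tends to $0$ at every time $t$ at which \eqref{eq:inclusions} holds for all $\eps$ in the sequence, hence almost everywhere. To see this, apply Lemma~\ref{lem:mono} with $z=y(t)$ along those $\eps$ for which $\|\xi\e(t)-\xi(t)\|\le R$, if there are infinitely many; for all other $\eps$ the term is zero. The bounded convergence theorem yields
\[
\limsup_{\eps\to0}\int_0^T\rho\e\le\frac{K^2}R.
\]
As $R$ is arbitrary, $\int_0^T\rho\e\to0$. By \eqref{eq:gronwall}, $w\e\to0$ uniformly on $[0,T]$.

\textit{Step 3. Convergence of the velocities and energies.} Assume that $\E\e(y^0\e)\to\E\h(y^0)$, and fix $t\in[0,T]$. The difference of the two identities in \eqref{eq:energy} is
\[
\big[\E\e(y\e(t))-\E\h(y(t))\big]+\int_0^t\|\dot w\e\|^2=\E\e(y^0\e)-\E\h(y^0)-2\int_0^t(\dot w\e,\dot y).
\]
The sequence $w\e$ is bounded in $H^1(0,T;Y)$ and tends to $0$ uniformly, so $\dot w\e\wto0$ in $L^2(0,T;Y)$. Thus the right-hand side tends to $0$. On the left, the integral is nonnegative, and the bracket has nonnegative lower limit by Proposition~\ref{prop:bounds} (i), because $v\e(t)\to y(t)$ strongly. Hence both terms tend to $0$. This is the convergence of the energies at time $t$ and, for $t=T$, the strong convergence of the velocities.
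\end{proof}

\end{document}
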